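\documentclass[11pt,a4paper,reqno]{article}
\usepackage{a4wide}
\usepackage{microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\Las}{Lasserre}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\feas}{Feas}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\pol}{Pol}
\DeclareMathOperator{\ar}{ar}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\blambda}{\boldsymbol{\lambda}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{A direct proof of the Lasserre lower bound\\ for general-valued CSPs}
\author{Claude}
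\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thapper and \v{Z}ivn\'y proved that three conditions on a finite general-valued
constraint language $\Gamma$ are equivalent: (1) solving $\VCSP(\Gamma)$ exactly
requires linear levels of the Lasserre SDP hierarchy; (2) $\Gamma$ can simulate
linear equations over a non-trivial Abelian group; (3) the support of $\Gamma$
violates the bounded width condition. Their proof carries a known lower bound
for equations through a chain of reductions.

We give a simpler proof, in which the gap instance is written down in one step.
It consists of one gadget, copied at every vertex of an expander. For each
vertex there is a distribution on genuine assignments that is optimal on all the
other copies, and a majority vote among these distributions is a Lasserre
solution.

Like the original proof, ours takes the bounded width theorem for decision CSPs
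as given. Beyond that it uses only Farkas' lemma and the existence of cubic
expanders. It assumes no SDP lower bound and no result on valued CSPs.
\end{abstract}

\section{Introduction}

\subsection{CSPs and exact solvability}

In a general-valued constraint satisfaction problem (VCSP) one minimises a sum
of local cost functions, taken from a fixed language $\Gamma$, over assignments
of labels to variables. Costs are rational or infinite, so the framework covers
decision CSPs, Min-CSPs, and mixtures of the two. The languages solvable in
polynomial time are known, by the dichotomy theorem of Bulatov~\cite{Bul17} and
Zhuk~\cite{Zhuk20} and its extension to VCSPs~\cite{KO15,KKR17}. This paper
concerns the languages solved by convex relaxations.

\subsection{Approximation}

The Sherali-Adams LP hierarchy~\cite{SA90} and the stronger Lasserre SDP
hierarchy~\cite{Las02} are central tools in approximation, and lower bounds for
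the latter extend to arbitrary SDP relaxations of Max-CSPs~\cite{LRS15}. The
standard hard examples are systems of linear equations. Grigoriev~\cite{Gri01}
and Schoenebeck~\cite{Sch08} showed that refuting them over $\mathbb{Z}_2$ can
take linearly many Lasserre levels. Tulsiani~\cite{Tul09} and Chan~\cite{Chan16}
treated groups of prime order and all finite Abelian groups, respectively.

\subsection{Bounded width condition}

For decision CSPs, linear equations are the only obstacle to solvability by
local consistency. Their absence is expressed by the bounded width condition
(BWC), which asks for weak near-unanimity polymorphisms of every arity $m\geq3$.
This is the bounded width theorem~\cite{MM08,ABD09,BK14,KKVW15,Bar16}, which we
state as Theorem~\ref{thm:bw}.

\subsection{Contributions}

Thapper and \v{Z}ivn\'y~\cite{TZ18} showed that $\VCSP(\Gamma)$ requires linear
levels of the Lasserre hierarchy precisely when $\Gamma$ can simulate linear
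equations, and precisely when the support of $\Gamma$ violates the BWC
(Theorem~\ref{thm:main} below). They start from Chan's lower bound and show that
it survives expressibility, equality constraints, interpretations, the
operators $\Opt$ and $\feas$, and passing to a core with constants. For this
they develop a scheme that transports Lasserre vectors through gadgets, and
combine it with the reductions of~\cite{TZ17}.

We prove the same theorem without any reductions between relaxations. Two
observations make this possible.

First, the variables of the gap instance can be taken to be \emph{functions} of
the unknowns of a linear system. Each assignment to the unknowns then gives an
assignment to the instance, by evaluation, and the Lasserre constraints become
pointwise identities between indicator functions. Cores, constants and
interpretations play no part in building the vectors. They are used only to
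decode one hypothetical integral solution.

Second, for a flow system on an expander, the pseudo-expectation of a local
function is the \emph{majority value} of a family of true expectations. Any
three local functions are governed by one true expectation, and this is all
that positive semidefiniteness needs. The argument is the same for every finite
Abelian group.

We do not reprove the bounded width theorem. It is a statement about unweighted
relations, with no costs or relaxations in it, and both of its parts are also
imported in~\cite{TZ17,TZ18}. Everything about costs and relaxations is proved
here.

\subsection{Related work}

Two special cases of Theorem~\ref{thm:main} have other proofs. Atserias and
Ochremiak~\cite{AO19} handle decision CSPs, by showing that sums-of-squares
refutations are preserved under each of the classical reductions. Dawar and
Wang~\cite{DW17} handle finite-valued CSPs through counting logic. We know of no
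proof for general-valued languages other than~\cite{TZ18}.

Several of our ingredients are known, and are proved again to keep the paper
self-contained. Lemmas~\ref{lem:inv}--\ref{lem:lift} and~\ref{lem:idem} are
versions of facts due to Kozik and Ochremiak~\cite{KO15}, Fulla and
\v{Z}ivn\'y~\cite{FZ16}, and Thapper and \v{Z}ivn\'y~\cite{TZ17}.
Lemma~\ref{lem:upper} condenses the upper bound of~\cite{TZ17}. Replacing a
chain of gadgets by one long-code gadget is the method of Barto, Bul\'in,
Krokhin, and Opr\v{s}al~\cite{BBKO21}. It was extended to polynomial-time
reductions between valued problems in~\cite{BBKVZ24}, and a related treatment
of hierarchies for unweighted problems is given in~\cite{BHZ26}. Our equations
are the Tseitin systems of~\cite{BGIP01}. Moving the violated vertex along a
path is familiar from~\cite{CFI92,ABD09}, and assigning one direction to each
class of characters is the idea of Grigoriev~\cite{Gri01} and
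Schoenebeck~\cite{Sch08}. Our contribution is the direct construction in
Section~\ref{sec:gap} and its analysis by majority.

\section{Preliminaries}

The definitions are those of~\cite{TZ18}, with lighter notation.

\subsection{General-valued CSPs}

Let $D$ be a finite domain. A \emph{weighted relation} of arity $r$ is a map
$\phi\colon D^r\to\mathbb{Q}\cup\{\infty\}$. We write $\feas(\phi)$ for the set
of tuples of finite cost and $\Opt(\phi)$ for the cheapest tuples in
$\feas(\phi)$. Ordinary relations are identified with $\{0,\infty\}$-valued
weighted relations. A \emph{language} $\Gamma$ is a finite set of weighted
relations on $D$, and $\ar(\Gamma)$ is their largest arity. It is \emph{crisp}
if all its members are relations.

An \emph{instance} $I$ of $\VCSP(\Gamma)$ has a finite set $V$ of variables and
an objective function $\phi_I=\sum_i\phi_i(\tup{x}_i)$. Here $\phi_i\in\Gamma$,
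and $\tup{x}_i$ is a tuple of variables, whose underlying set we call $X_i$.
Constraints may be repeated. An assignment $\sigma\colon V\to D$ is
\emph{satisfying} if $\phi_I(\sigma)<\infty$. We put
$\opt(I)=\min_\sigma\phi_I(\sigma)$ and $\Opt(I)=\Opt(\phi_I)$.

As an auxiliary notion we use \emph{weighted instances}
$\sum_i z_i\phi_i(\tup{x}_i)$, with rational $z_i\geq0$ and the convention
$0\cdot\infty=\infty$. The set of satisfying assignments therefore does not
depend on the weights.

\subsection{Fractional polymorphisms}

Operations $f\colon D^m\to D$ act on tuples coordinatewise. The projections are
$\pi_1,\dots,\pi_m$. The \emph{diagonal} of $f$ is $\delta_f(a)=f(a,\dots,a)$,
and $f$ is \emph{idempotent} if $\delta_f$ is the identity. The set
$\pol(\Gamma)$ of \emph{polymorphisms} consists of the operations that preserve
$\feas(\phi)$ for every $\phi\in\Gamma$.

\begin{definition}
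A \emph{fractional polymorphism} of $\Gamma$ is a probability distribution
$\omega$ on the $m$-ary polymorphisms of $\Gamma$ such that, for all
$\phi\in\Gamma$ and $\tup{a}_1,\dots,\tup{a}_m\in\feas(\phi)$,
\begin{equation}\label{eq:fpol}
\E_{f\sim\omega}\,\phi(f(\tup{a}_1,\dots,\tup{a}_m))\ \leq\
\frac1m\sum_{j=1}^m\phi(\tup{a}_j).
\end{equation}
The \emph{support} $\supp(\Gamma)$ is the set of operations that have positive
probability under some fractional polymorphism of $\Gamma$.
\end{definition}

\subsection{Expressibility, interpretability, and simulation}

A weighted relation is \emph{expressible} over $\Gamma$ if it is obtained from
the objective function of an instance by minimising over some of the variables.
Let $\langle\Gamma\rangle$ be the closure of $\Gamma$ and the equality relation
under expressibility, $\feas$, $\Opt$, multiplication by non-negative rationals,
and addition of rational constants. It contains $\Opt(I)$ for every weighted
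instance $I$, since a constraint $\phi$ of weight zero is just $\feas(\phi)$.

\begin{lemma}\label{lem:inv}
Every operation in $\supp(\Gamma)$ preserves every relation in
$\langle\Gamma\rangle$.
\end{lemma}

\begin{proof}
It suffices to show that a fractional polymorphism of $\Gamma$
satisfies~\eqref{eq:fpol} for all $\phi\in\langle\Gamma\rangle$. This is clear
for equality, and it is clearly inherited under sums, scaling, adding constants,
and $\feas$. For minimisation, apply~\eqref{eq:fpol} to cheapest extensions of
$\tup{a}_1,\dots,\tup{a}_m$. For $\Opt$, let
$\tup{a}_1,\dots,\tup{a}_m\in\Opt(\phi)$. The costs averaged on the left
of~\eqref{eq:fpol} are at least $\min\phi$ and their mean is at most $\min\phi$,
so they all equal $\min\phi$.
\end{proof}

Let $g\in\supp(\Gamma)$ be unary, and let $\Gamma'$ be the restriction of
$\Gamma$ to $D'=g(D)$. A weighted instance $I$ over $\Gamma$ restricts to a
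weighted instance $I'$ over $\Gamma'$. Since $g$ preserves $\Opt(I)$, we have
\begin{equation}\label{eq:restrict}
\opt(I')=\opt(I)\qquad\text{and}\qquad
g(\Opt(I))\subseteq\Opt(I')\subseteq\Opt(I).
\end{equation}
We call $\Gamma'$ a \emph{core of $\Gamma$} if every unary operation in
$\supp(\Gamma')$ is a permutation. In that case we write
$\Gamma_c=\Gamma'\cup\mathcal{C}_{D'}$, where $\mathcal{C}_{D'}$ is the set of
all one-element unary relations on $D'$.

\begin{definition}
A crisp language $\Delta$ on a set $G$ has an \emph{interpretation} in $\Gamma$
if there are $S\subseteq D^d$ and a surjection $h\colon S\to G$ such that
$\langle\Gamma\rangle$ contains $S$ and the relation
\[
h^{-1}(R)=\{(\tup{q}_1,\dots,\tup{q}_r)\in S^r\mid
(h(\tup{q}_1),\dots,h(\tup{q}_r))\in R\}
\]
whenever $R\in\Delta$ or $R$ is equality on $G$. We say that $\Gamma$
\emph{can simulate} $\Delta$ if $\Delta$ has an interpretation in $\Gamma_c$ for
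a core $\Gamma'$ of $\Gamma$.
\end{definition}

The proof will show that, for our purposes, the choice of core is immaterial.

\section{Lower Bounds on LP and SDP Relaxations}

Let $I$ be an instance of $\VCSP(\Gamma)$ and let $k\geq\ar(\Gamma)$.

\subsection{Sherali-Adams LP Hierarchy}

A solution to the $\SA(k)$-relaxation of $I$ consists of a probability
distribution $\mu_X$ on $D^X$ for each $X\subseteq V$ with $|X|\leq k$. We
require that $\mu_Y$ is the marginal of $\mu_X$ whenever $Y\subseteq X$, and
that $\mu_{X_i}$ is supported on assignments of finite cost under
$\phi_i(\tup{x}_i)$. The objective is to minimise
$\sum_i\E_{\sigma\sim\mu_{X_i}}\phi_i(\sigma(\tup{x}_i))$.

The power of this relaxation is governed by the weak near-unanimity identities
\begin{equation}\label{eq:wnu}\tag{WNU}
f(b,a,\dots,a)=f(a,b,a,\dots,a)=\dots=f(a,\dots,a,b).
\end{equation}

\begin{definition}
A set of operations satisfies the \emph{BWC} if, for each $m\geq3$, one of its
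$m$-ary members satisfies~\eqref{eq:wnu}. Idempotence is not required.
\end{definition}

\subsection{Lasserre SDP Hierarchy}

A solution to the $\Las(k)$-relaxation of $I$ consists of a real vector
$\blambda(\sigma)$ for each partial assignment $\sigma\colon X\to D$ with
$|X|\leq k$, subject to the following conditions.\footnote{In~\cite{TZ18} the
vectors are indexed by constraints, after adding a null constraint on each set
of at most $k$ variables. Condition (L6) forces constraints on the same set to
have the same vectors, so the two programs are equivalent. The dimension never
needs to exceed the number of vectors.}
\begin{enumerate}[({L}1)]
\item $\|\blambda(\emptyset)\|=1$.
\item $\langle\blambda(\sigma),\blambda(\tau)\rangle\geq0$.
\item $\blambda(\sigma)=0$ if $\sigma\colon X_i\to D$ and
$\sigma(\tup{x}_i)\notin\feas(\phi_i)$.
\item $\sum_{a\in D}\|\blambda(y\mapsto a)\|^2=1$ for each variable $y$.
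\item $\langle\blambda(\sigma),\blambda(\tau)\rangle=0$ if $\sigma$ and $\tau$
disagree on some variable.
\item Otherwise, $\langle\blambda(\sigma),\blambda(\tau)\rangle$ depends only on
$\sigma\cup\tau$.
\end{enumerate}
The objective is to minimise
$\sum_i\sum_\sigma\|\blambda(\sigma)\|^2\phi_i(\sigma(\tup{x}_i))$, where
$\sigma\colon X_i\to D$ ranges over the assignments of finite cost. For a
weighted instance, the $i$th term is multiplied by $z_i$.

The numbers $\mu_X(\sigma)=\|\blambda(\sigma)\|^2$ form an $\SA(k)$-solution of
the same value. Indeed, by (L4)--(L6), the vector $\sum_a\blambda(y\mapsto a)$
has norm one and inner product one with $\blambda(\emptyset)$, so it equals
$\blambda(\emptyset)$. For $|X|<k$ and $y\notin X$, taking the inner product
with $\blambda(\sigma)$ and using (L6) gives
$\sum_a\mu_{X\cup\{y\}}(\sigma\cup(y\mapsto a))=\mu_X(\sigma)$.

\begin{definition}
We call $I$ a \emph{gap instance} for $\Las(k)$ if some solution to the
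relaxation has value less than $\opt(I)$. The problem $\VCSP(\Gamma)$
\emph{requires linear levels} if, for some $0<c<1$ and all large $n$, it has an
$n$-variable gap instance for $\Las(\lfloor cn\rfloor)$.
\end{definition}

\subsection{Main Results}

For a finite Abelian group $G$, the language $E_{G,3}$ consists of the relations
$R^r_b=\{\tup{a}\in G^r\mid a_1+\dots+a_r=b\}$ with $1\leq r\leq3$ and $b\in G$.

\begin{theorem}[Thapper and \v{Z}ivn\'y~\cite{TZ18}]\label{thm:main}
For every finite general-valued language $\Gamma$, these three conditions are
equivalent.
\begin{enumerate}[(i)]
\item $\VCSP(\Gamma)$ requires linear levels of the Lasserre SDP hierarchy.
\item $\Gamma$ can simulate $E_{G,3}$ for some non-trivial finite Abelian group
$G$.
\item $\supp(\Gamma)$ violates the BWC.
\end{enumerate}
\end{theorem}

Together with Lemma~\ref{lem:upper} below, this gives a dichotomy.

\begin{corollary}
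Either level $\max\{3,\ar(\Gamma)\}$ of the Sherali-Adams hierarchy is exact for
$\VCSP(\Gamma)$, or $\VCSP(\Gamma)$ requires linear levels of the Lasserre
hierarchy.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the bounded width theorem in the following form.

\begin{theorem}\label{thm:bw}
\hfill
\begin{enumerate}[(a)]
\item \textup{(\cite{BK14,Bar16})} Let $k\geq3$ and let $V$ be finite. For each
$X\subseteq V$ with $|X|\leq k$, let $R_X\subseteq D^X$ be non-empty, and suppose
that $R_Y$ is the projection of $R_X$ whenever $Y\subseteq X$. If the idempotent
operations preserving every $R_X$ satisfy the BWC, then some
$\sigma\colon V\to D$ has $\sigma|_X\in R_X$ for all $X$.
\item \textup{(\cite{MM08,ABD09,KKVW15})} Let $\Delta$ be a finite crisp language
containing all one-element unary relations. If $\pol(\Delta)$ violates the BWC,
then $E_{G,3}$ has an interpretation in $\Delta$ for some non-trivial finite
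Abelian group $G$.
\end{enumerate}
\end{theorem}

In the terminology of~\cite{Bar16}, the family in~(a) is a non-trivial
$(2,3)$-minimal instance.

The main step of the proof is the next theorem, which is proved in
Section~\ref{sec:gap}.

\begin{theorem}\label{thm:gap}
If $\Gamma$ can simulate $E_{G,3}$ for a non-trivial finite Abelian group $G$,
then $\VCSP(\Gamma)$ requires linear levels of the Lasserre SDP hierarchy.
\end{theorem}

We need three more lemmas. The first supplies the only gadget in the paper. Its
variables are the elements of $D^m$, so its assignments are the $m$-ary
operations on $D$.

\begin{lemma}\label{lem:gadget}
For each $m\geq1$ there is a weighted instance $K$ of $\VCSP(\Gamma)$ on the
variable set $D^m$ with
$\{\pi_1,\dots,\pi_m\}\subseteq\Opt(K)\subseteq\supp(\Gamma)$.
\end{lemma}

\begin{proof}
For each list $\ell=(\phi,\tup{a}_1,\dots,\tup{a}_m)$ with $\phi\in\Gamma$ and
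$\tup{a}_j\in\feas(\phi)$, apply $\phi$ to the rows of the matrix with columns
$\tup{a}_1,\dots,\tup{a}_m$. Under an assignment $f$, this constraint costs
$\ell(f)=\phi(f(\tup{a}_1,\dots,\tup{a}_m))$. Whatever the weights, the
satisfying assignments form the set $P$ of $m$-ary polymorphisms. Consider the
rational matrix
\[
M(\ell,f)=\ell(f)-\frac1m\sum_j\ell(\pi_j)\qquad(f\in P).
\]
A distribution $\omega$ on $P$ is a fractional polymorphism exactly when
$M\omega\leq0$. Hence, for $f\in P\setminus\supp(\Gamma)$, the system
$\omega\geq0$, $M\omega\leq0$, $\omega(f)>0$ has no solution. By Farkas' lemma
there is a rational vector $z_f\geq0$ such that $z_f^{\mathsf T}M$ is
non-negative and is positive at $f$. Take $z=\sum_f z_f$ as the weights. Then
\[
\phi_K(f)-\frac1m\sum_j\phi_K(\pi_j)=(z^{\mathsf T}M)(f)\geq0\qquad(f\in P),
\]
with strict inequality outside $\supp(\Gamma)$. No assignment is cheaper than
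the average projection, so every projection is optimal, and every optimal
assignment lies in $\supp(\Gamma)$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $g\in\supp(\Gamma)$ be unary, and let $K'$ be the restriction to $g(D)$ of
the instance $K$ from Lemma~\ref{lem:gadget}. If an $m$-ary operation $f$ on
$g(D)$ preserves $\Opt(K')$, then
$f(g\circ\pi_1,\dots,g\circ\pi_m)\in\supp(\Gamma)$. Moreover, $\Gamma$ has a
core.
\end{lemma}

\begin{proof}
By~\eqref{eq:restrict}, each $g\circ\pi_j$ is in $\Opt(K')$. So
$f(g\circ\pi_1,\dots,g\circ\pi_m)\in\Opt(K')\subseteq\Opt(K)\subseteq\supp(\Gamma)$.
Now choose $g$ with the smallest possible image, and let $\Gamma'$ be the
restriction of $\Gamma$ to it. For unary $f\in\supp(\Gamma')$,
Lemma~\ref{lem:inv} and the case $m=1$ give $f\circ g\in\supp(\Gamma)$. By
minimality, $f$ is a permutation.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that $\supp(\Gamma)$ satisfies the BWC and $k\geq\max\{3,\ar(\Gamma)\}$.
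Then every $\SA(k)$-solution for an instance $I$ of $\VCSP(\Gamma)$ has value at
least $\opt(I)$.
\end{lemma}

\begin{proof}
Assume that the relaxation is feasible. By convexity, it has an optimal solution
$\mu$ whose supports $R_X$ contain those of every optimal solution. Given an
$m$-ary fractional polymorphism $\omega$, replace each $\mu_X$ by the
distribution of $f(\sigma_1,\dots,\sigma_m)$, where $f\sim\omega$ and
$\sigma_j\sim\mu_X$ are independent. The result is a solution, and it is optimal
by~\eqref{eq:fpol}. Hence $\supp(\Gamma)$ preserves every $R_X$.

To obtain idempotence, choose a unary operation $e$ with the smallest image
among those that preserve every $R_X$. If $f\in\supp(\Gamma)$
satisfies~\eqref{eq:wnu}, then $e\circ f$ preserves every $e(R_X)$. By
minimality, its diagonal $\delta$ permutes $e(D)$. As $\delta^{-1}$ is a power
of $\delta$, the idempotent operation $\delta^{-1}\circ e\circ f$ on $e(D)$ also
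preserves every $e(R_X)$, and it satisfies~\eqref{eq:wnu}.
Theorem~\ref{thm:bw}(a) now gives an assignment $\sigma$ with
$\sigma|_X\in e(R_X)\subseteq R_X$ for all $X$.

Let $\nu$ be the solution concentrated on $\sigma$. For small $\varepsilon>0$,
the family $(1+\varepsilon)\mu-\varepsilon\nu$ is non-negative, and so is again
a solution. Since $\mu$ is optimal, $\phi_I(\sigma)$ is at most the value of
$\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(iii). If the BWC holds, then by Lemma~\ref{lem:upper} there is
no gap instance for $\Las(k)$ once $k\geq\max\{3,\ar(\Gamma)\}$.

(iii)$\Rightarrow$(ii). Choose $m\geq3$ such that no $m$-ary operation in
$\supp(\Gamma)$ satisfies~\eqref{eq:wnu}. Let $\Gamma'$ be any core of $\Gamma$,
on $D'=g(D)$, and let $K'$ be as in Lemma~\ref{lem:lift}. Put
$\Delta=\{\Opt(K')\}\cup\mathcal{C}_{D'}$. If an $m$-ary $f\in\pol(\Delta)$
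satisfied~\eqref{eq:wnu}, so would
$f(g\circ\pi_1,\dots,g\circ\pi_m)\in\supp(\Gamma)$. Thus $\pol(\Delta)$ violates
the BWC, and Theorem~\ref{thm:bw}(b) gives an interpretation of some $E_{G,3}$
in $\Delta$. As $\Delta\subseteq\langle\Gamma_c\rangle$, it is also an
interpretation in $\Gamma_c$.

(ii)$\Rightarrow$(i). This is Theorem~\ref{thm:gap}.
\end{proof}

\section{A Direct Gap Construction}\label{sec:gap}

In this section we prove Theorem~\ref{thm:gap}. Fix a core $\Gamma'$ of $\Gamma$
on $D'$, and an interpretation of $E_{G,3}$ in $\Gamma_c$ given by
$S\subseteq(D')^d$ and $h\colon S\to G$. We need one fact about cores.

\begin{lemma}\label{lem:idem}
If $f\in\supp(\Gamma')$, then $\delta_f$ is a permutation and
$\delta_f^{-1}\circ f\in\supp(\Gamma_c)$.
\end{lemma}

\begin{proof}
Let $\omega$ be a fractional polymorphism of $\Gamma'$ with $\omega(f)>0$. The
diagonal $\delta$ of a random operation from $\omega$ is distributed as a unary
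fractional polymorphism, so it is always a permutation.

We claim that $\phi\circ\delta=\phi$ for every such $\delta$ and every
$\phi\in\Gamma'$. Otherwise, take a cheapest tuple $\tup{a}$ whose cost under
$\phi$ is changed by some $\delta$. Every $\delta$ permutes the tuples cheaper
than $\tup{a}$. So $\phi(\delta(\tup{a}))\geq\phi(\tup{a})$ for every $\delta$,
with strict inequality for at least one. This contradicts~\eqref{eq:fpol}.

Replacing each operation $f'$ drawn from $\omega$ by $\delta_{f'}^{-1}\circ f'$
therefore changes no cost in~\eqref{eq:fpol}. The new operations are idempotent,
so we obtain a fractional polymorphism of $\Gamma_c$.
\end{proof}

We now set up the equations. There is a constant $0<\eta\leq1$ such that, for
every large even $N$, there is a simple cubic graph $H=(W,E)$ on $N$ vertices in
which each set $U$ of at most $N/2$ vertices has at least $\eta|U|$ edges
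leaving it~\cite{Bol88}. Such a graph is connected. Orient its edges
arbitrarily. For $x\in G^E$, let $\partial x(v)$ be the sum of $x_e$ over the
edges leaving $v$, minus the sum over the edges entering $v$. Fix a vertex $w_0$
and a non-zero $\gamma\in G$, and consider the system
\begin{equation}\label{eq:sys}
\partial x(v)=\gamma\cdot\mathbf{1}_{w_0}(v)\qquad(v\in W),
\end{equation}
where $\mathbf{1}_w$ is the indicator function of $w$. It has no solution,
because the left-hand sides sum to zero. However, for any vertex $w$, the flows
of value $\gamma$ from $w_0$ to $w$,
\[
\Omega_w=\{x\in G^E\mid
\partial x=\gamma\cdot\mathbf{1}_{w_0}-\gamma\cdot\mathbf{1}_w\},
\]
satisfy every equation except the one at $w$. Since $H$ is connected, $\Omega_w$
is non-empty, and so it is a coset of $Z=\ker\partial$. Write $\E_w$ for the
average over $\Omega_w$.

Call a function $F\colon G^E\to\mathbb{C}$ \emph{$t$-local} if it depends on at
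most $t$ coordinates. If $\E_w[F]$ takes the same value for more than half of
the vertices $w$, we denote this value by $\pE[F]$.

\begin{lemma}\label{lem:majority}
Let $t$ be a positive integer with $6t<\eta N$.
\begin{enumerate}[(a)]
\item For each $T\subseteq E$ with $|T|\leq3t$ there is a set $W_T$ of more than
$N/2$ vertices such that $\pE[F]=\E_w[F]$ for all $w\in W_T$ and all $F$ that
depend only on the coordinates in $T$.
\item There are real vectors $\tup{u}(F)$, one for each real $t$-local function
$F$, such that $\langle\tup{u}(F),\tup{u}(F')\rangle=\pE[FF']$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If every component of $H-T$ had at most $N/2$ vertices, counting the edges
leaving them would give $2|T|\geq\eta N$. So some component $W_T$ has more than
$N/2$ vertices. For $w,w'\in W_T$, sending $\gamma$ from $w$ to $w'$ along a
path in $H-T$ is a bijection $\Omega_w\to\Omega_{w'}$ that changes no coordinate
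in $T$. Hence $\E_w[F]=\E_{w'}[F]$.

(b) Call two $t$-local characters of $G^E$ equivalent if they agree on $Z$.
Choose a representative $\rho$ of each class, and take orthonormal vectors
$\tup{e}_\rho$ in a complex inner product space. For $\chi$ in the class of
$\rho$, put
\[
\tup{u}(\chi)=\pE[\chi\overline{\rho}]\,\tup{e}_\rho .
\]
We claim that $\langle\tup{u}(\chi),\tup{u}(\psi)\rangle=\pE[\chi\overline{\psi}]$
for all $t$-local characters $\chi,\psi$. Let $\rho$ represent $\chi$. By~(a),
$\pE$ agrees with a single $\E_w$ on all functions of the coordinates used by
$\chi$, $\psi$ and $\rho$. Write $\Omega_w=x+Z$. If $\chi$ and $\psi$ are
inequivalent, then $\chi\overline{\psi}$ is non-trivial on $Z$ and averages to
zero on $x+Z$, so both sides vanish. If they are equivalent, then
$\chi\overline{\rho}$, $\psi\overline{\rho}$ and $\chi\overline{\psi}$ are
constant on $x+Z$, so
\[
\langle\tup{u}(\chi),\tup{u}(\psi)\rangle
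=\chi(x)\overline{\rho(x)}\cdot\overline{\psi(x)}\rho(x)
=\chi(x)\overline{\psi(x)}=\pE[\chi\overline{\psi}].
\]

The Fourier expansion of a function uses only characters of the coordinates on
which it depends. Extend $\tup{u}$ linearly to $t$-local functions by this
expansion. By~(a), $\pE$ is linear on the functions of the coordinates used by
$F$ and $F'$, so $\langle\tup{u}(F),\tup{u}(F')\rangle=\pE[F\overline{F'}]$.
For real $F$ and $F'$ this number is real, and it is unchanged when we split
the vectors into their real and imaginary parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $m=|G|^2$, $C=|D'|^m$ and $c=\eta/(40C)$. Given a large $n$, let $N$ be the
largest even integer with $CN\leq n$, and put $k=\lfloor cn\rfloor$ and $t=3k$.
Then $k\geq\ar(\Gamma)$, and $n\leq2CN$ gives $6t<\eta N$. Let $K$ be the gadget
of arity $m$ that Lemma~\ref{lem:gadget} provides for $\Gamma'$, and let
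$\kappa=\opt(K)$, which is finite.

\medskip\noindent\textbf{The instance.}
For a vertex $v$, let $T_v$ be the set of its three edges, and let
$A_v\subseteq G^{T_v}$ be the set of solutions to the equation at $v$. Any two
coordinates of $A_v$ range freely over $G^2$ and determine the third. In
particular $|A_v|=m$, so we may view the variables of $K$ as the functions
$y\colon A_v\to D'$.

Extend each such $y$ to a function $\tilde y\colon G^E\to D'$ that depends only
on the coordinates in $T_v$ and satisfies
\[
\tilde y(x)=y(x|_{T_v})\qquad\text{whenever }x|_{T_v}\in A_v.
\]
The extension is arbitrary, with one exception. If $y(a)=\theta(a_e)$ for some
$\theta\colon G\to D'$ and $e\in T_v$, then we take $\tilde y$ to be the
function $\theta^e\colon x\mapsto\theta(x_e)$. This is unambiguous, because a
function that has this form for two different edges is constant.

Let $K_v$ be the copy of $K$ with each variable $y$ renamed $\tilde y$, and let
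\[
J'=\sum_{v\in W}K_v .
\]
The variables of $J'$ are functions on $G^E$, and equal functions are the same
variable. Thus each $\theta^e$ occurs in the gadgets at both ends of $e$, and
the constant functions occur in all gadgets. There are at most $CN$ variables.
We bring their number up to $n$ by adding unconstrained variables, and regard
each of these as a separate copy of a constant function. Let $J$ be a weighted
instance over $\Gamma$ that restricts to $J'$.

\medskip\noindent\textbf{The relaxation has a solution of value $N\kappa$.}
Every $x\in G^E$ defines an assignment $\alpha_x$ to $J$, which evaluates each
variable at $x$. If $x$ satisfies the equation at $v$, then on $K_v$ this
assignment is the projection $y\mapsto y(x|_{T_v})$, and so it costs $\kappa$
there.

For a partial assignment $\sigma$ to at most $k$ variables, let $F_\sigma(x)$ be
$1$ if $\alpha_x$ extends $\sigma$, and $0$ otherwise. This function is
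$t$-local. Put $\blambda(\sigma)=\tup{u}(F_\sigma)$, so that
\[
\langle\blambda(\sigma),\blambda(\tau)\rangle=\pE[F_\sigma F_\tau].
\]
The product $F_\sigma F_\tau$ is zero if $\sigma$ and $\tau$ disagree, and
otherwise it is the indicator that $\alpha_x$ extends $\sigma\cup\tau$. This
gives (L5) and (L6). Conditions (L1), (L2) and (L4) hold for true expectations,
and each case of them involves at most $2t$ coordinates. So they follow from
Lemma~\ref{lem:majority}(a).

Next fix $v$, and choose $w\in W_{T_v}$ with $w\neq v$. For every assignment
$\sigma$ to the scope of a constraint of $K_v$,
\[
\|\blambda(\sigma)\|^2=\Pr_{x\in\Omega_w}[\alpha_x\text{ extends }\sigma].
\]
Each $x\in\Omega_w$ satisfies the equation at $v$, so $\alpha_x$ satisfies $K_v$
at cost $\kappa$. Hence (L3) holds, and $K_v$ contributes exactly $\kappa$ to
the objective.

\medskip\noindent\textbf{Every assignment costs more than $N\kappa$.}
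By~\eqref{eq:restrict} it suffices to consider $J'$. Suppose that an assignment
$\sigma$ to $J'$ costs at most $N\kappa$. Then it is optimal on every $K_v$, so
each operation $f_v\colon y\mapsto\sigma(\tilde y)$ belongs to $\supp(\Gamma')$.
The gadgets share the constant functions, so all the $f_v$ have the same
diagonal $\delta$. By Lemmas~\ref{lem:idem} and~\ref{lem:inv}, each
$\delta^{-1}\circ f_v$ preserves every relation in $\langle\Gamma_c\rangle$.

One such relation is $h^{-1}(A_v)$. Indeed, the equation at $v$ has the form
$\pm a_1\pm a_2\pm a_3=b$. Its preimage is expressed by $h^{-1}(R^3_b)$, with
each negated argument passed through $h^{-1}(R^2_0)$.

Choose $s=(s_1,\dots,s_d)\colon G\to S$ such that $h\circ s$ is the identity.
For each edge $e$, define
\[
\tup{q}_e=\bigl(\delta^{-1}(\sigma(s_1^e)),\dots,\delta^{-1}(\sigma(s_d^e))\bigr).
\]
Fix $v$. The $m$ tuples $(s(a_e))_{e\in T_v}$, for $a\in A_v$, all lie in
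$h^{-1}(A_v)$. Apply $\delta^{-1}\circ f_v$ to them. In position $(e,j)$ its
argument is the function $a\mapsto s_j(a_e)$, whose extension is $s_j^e$. So the
result is $(\tup{q}_e)_{e\in T_v}$, which therefore lies in $h^{-1}(A_v)$. As
this holds for every $v$, the values $x_e=h(\tup{q}_e)$ solve~\eqref{eq:sys}, a
contradiction.

\medskip\noindent\textbf{Removing the weights.}
We have shown that $J$ is a weighted gap instance for $\Las(k)$. Add a rational
$\varepsilon>0$ to every weight. This changes neither the set of satisfying
assignments nor the feasibility of $\blambda$. The values of $\blambda$ and of
the finitely many satisfying assignments are continuous in $\varepsilon$, so the
gap persists for small $\varepsilon$. Now multiply by a common denominator, and
replace each positive integer weight by that many copies of its constraint. The
result is an ordinary instance of $\VCSP(\Gamma)$ on $n$ variables that is a gap
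instance for $\Las(\lfloor cn\rfloor)$.
\end{proof}

\end{document}
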